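\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dto}{\stackrel{d}{\to}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\step}[1]{\par\medskip\noindent STEP #1.}
\newcommand{\pf}{\noindent{\bf Proof.} }

\begin{document}
\title{A dimension-free Darling-Erd\H os theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the Darling-Erd\H os theorem holds for sums $S_k$ of i.i.d. random vectors whose dimension, covariance and distribution depend arbitrarily on the sample size. We remove the diagonal terms from $|S_k|^2$ and use explicit norming constants determined by the covariance spectrum. The extreme value distribution is then an asymptotic upper bound, uniformly over all centered distributions with finite second moment. It is the limit if and only if a single real random variable satisfies the tail condition known from dimension one. Under a thin shell condition the same is true without removing the diagonal. We deduce a Cram\'er-Wold principle, sharp moment conditions for independent coordinates, and the null distribution of the likelihood ratio test for a change in the mean in any dimension. The main tool is an invariance principle with relative error in which the dimension does not appear.
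\end{abstract}

\noindent\textit{AMS 2020 Subject Classifications:} 60F05, 60G70, 60F17, 62H15.

\noindent\textit{Keywords:} Darling-Erd\H os theorem, high dimension, extreme value distribution, Gaussian quadratic form, invariance principle, double truncation, change point.

\section{Introduction}
Let $S_n$ be the sum of $n$ independent copies of a random vector $X$ in $\R^d$ with mean zero and identity covariance matrix. Write $Lt=\log(t\vee e)$, and let $\tilde Y$ have the distribution function $\exp(-e^{-y})$. The Darling-Erd\H os theorem is the statement
\be\label{classic}
\sqrt{2LLn}\,\max_{1\le k\le n}|S_k|/\sqrt k-2LLn-\tfrac d2LLLn+\log\Gamma(d/2)\dto\tilde Y .
\ee
For $d=1$ it was proved in \cite{DE} under a third moment assumption, and Einmahl \cite{E} showed that it is equivalent to
\be\label{loglog}
\E|X|^2I\{|X|>t\}=o(1/LLt)\quad\mbox{as }t\to\infty .
\ee
Horv\'ath \cite{H} obtained (\ref{classic}) for every fixed $d$, assuming $2+\delta$ moments. Dierickx and Einmahl \cite{DiE} proved that (\ref{loglog}) is sufficient for every fixed $d$, and that it is necessary with $O$ in place of $o$. They also showed that a second moment is enough if one normalizes by truncated covariance matrices. Kuelbs and Zinn \cite{KZ} subsequently asked for infinite-dimensional versions.

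In statistics, (\ref{classic}) gives the null distribution of likelihood ratio tests for a change point (see \cite{CH}). Treating $d$ as fixed is a serious restriction there. The quantity with which $d$ has to be compared is $LLn$, and this is less than $3$ for $n\le 5\cdot10^8$.

For growing dimension only special cases seem to be known. Chan, Horv\'ath and Hu\v skov\'a \cite{CHH} found an extreme value limit for independent coordinates, under higher moment assumptions and growth conditions on the dimension. The Darling-Erd\H os theorem in \cite{BHJ} concerns high-dimensional $U$-statistics which are governed by their linear projection. For Gaussian data with covariance $\Sigma$, Liu, Gao and Samworth \cite{LGS} showed that the minimax testing rate has order $(LLn\cdot\tr\Sigma^2)^{1/2}+\|\Sigma\|LLn$. This identifies the size of the relevant maximum, but not its distribution.

We treat all dimensions and all covariances at once. The main result, Theorem \ref{main}, is a necessary and sufficient condition for an arbitrary triangular array, i.i.d. within rows. It assumes only that the second moment is finite. In particular, there is no relation between $d$ and $n$, no assumption on the dependence between coordinates, and no uniform integrability. As a by-product, (\ref{loglog}) is necessary for (\ref{classic}) for every $d$, which was left open in \cite{DiE}.

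\section{Statement of Main Results}
For each $n$ let $X,X',X_1,\ldots,X_n$ be i.i.d. random vectors in a separable Hilbert space $\HH$ with $\E X=0$ and $0<\E|X|^2<\infty$. {\bf Their distribution may depend on $n$}, although this is not shown in the notation. This covers $\R^{d_n}$ for any sequence $d_n$. Let $\Sigma$ be the covariance operator of $X$ and $\lambda=(\lambda_1\ge\lambda_2\ge\ldots)$ its eigenvalues. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_p$ for the norm in $L^p$ or $\ell^p$. For operators, $\|\cdot\|_2$ is the Hilbert-Schmidt norm. Put
$$U_k=|S_k|^2-\sum_{i=1}^k|X_i|^2,\qquad M_n=\max_{1\le k\le n}\frac{U_k}{k},\qquad M_n^*=\max_{1\le k\le n}\frac{|S_k|^2}{k}-\tr\Sigma .$$
Thus $M_n^*$ is the classical statistic, while in $M_n$ the trace is replaced by its running sample version. This modification is familiar from high-dimensional testing \cite{BS,CQ}.

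Let $Z_i(t)$, $i\ge1$, be independent stationary Ornstein-Uhlenbeck processes with covariance $e^{-|t|/2}$. For $\gamma\in\ell^2$ set
$$Q_\gamma(t)=\sum_i\gamma_i(Z_i(t)^2-1),\qquad Z_i=Z_i(0),\qquad Q_\gamma=Q_\gamma(0),$$
and let $f_\gamma$ be the density of $Q_\gamma$. Let $\theta=\theta_n$ be the unique solution in $(0,1/\lambda_1)$ of
\be\label{theta}
\sum_i\Big(\frac{\theta\lambda_i}{1-\theta\lambda_i}+\log(1-\theta\lambda_i)\Big)=2LLn .
\ee
The norming constants are
\be\label{const}
x_n=\sum_i\frac{\theta\lambda_i^2}{1-\theta\lambda_i},\qquad a_n=\frac\theta2,\qquad b_n=a_nx_n+\log\big(x_nf_\lambda(x_n)Ln\big).
\ee
Finally, let $\xi_n$ be the real random variable $\langle(I-\theta\Sigma)^{-1/2}X,X'\rangle$, divided by its standard deviation.

\begin{theo}\label{main}
\begin{itemize}
\item[(a)] For every $y\in\R$,
$$\liminf_{n\to\infty}\PP\{a_nM_n-b_n\le y\}\ge\exp(-e^{-y}).$$
\item[(b)] We have $a_nM_n-b_n\dto\tilde Y$ if and only if
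\be\label{L}
\E\,\xi_n^2I\{|\xi_n|>n^\epsilon\}=o(1/LLn)\quad\mbox{for every }\epsilon>0 .
\ee
\end{itemize}
\end{theo}
Since the array is arbitrary, (a) holds uniformly over all distributions in all dimensions.

If $\Sigma$ is the identity matrix in $\R^d$, $d=d_n$, then $\xi_n=\langle X,X'\rangle/\sqrt d$. In this case $\theta=u/(1+u)$ and $x_n=du$, where $u>0$ solves $u-\log(1+u)=2LLn/d$. Hence $x_n\sim2LLn$ if $d=o(LLn)$, and $x_n\sim2\sqrt{d\,LLn}$ if $d/LLn\to\infty$. The limit distribution is the same in both regimes and throughout the transition.

For the classical statistic one must also control the fluctuations of $|X|^2$.

\begin{theo}\label{norm}
Put $W=\theta(|X|^2-\tr\Sigma)$ and assume that
\be\label{D}
\E|W|=o(LLn)\quad\mbox{and}\quad\E|W|I\{|W|>e^{\sqrt{Ln}}\}\to0 .
\ee
Then both parts of Theorem \ref{main} hold with $M_n^*$ in place of $M_n$. Condition (\ref{D}) is satisfied if the distribution of $X$ does not depend on $n$, and also if $\mathrm{Var}(|X|^2)=o(LLn)\tr\Sigma^2$.
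\end{theo}

The Cram\'er-Wold device is normally unavailable when the dimension grows. For the present problem the one-dimensional projections do decide.

\begin{cor}\label{CW}
Let $\Omega_n(t)$ be the supremum of $\E Y^2I\{|Y|>t\}$ over all $Y=\langle v,X\rangle$ with $\E Y^2=1$. The following are equivalent.
\begin{itemize}
\item[(i)] For all bounded linear maps $A_n$ with $A_nX\not\equiv0$, the array $A_nX$, with its own norming constants, satisfies $a_nM_n-b_n\dto\tilde Y$.
\item[(ii)] This holds for all such maps of rank one.
\item[(iii)] $\Omega_n(n^\epsilon)=o(1/LLn)$ for every $\epsilon>0$.
\end{itemize}
\end{cor}

\begin{cor}\label{iid}
Let $\zeta,\zeta_1,\zeta_2,\ldots$ be i.i.d. real random variables with a fixed distribution, mean zero and variance one. Consider the arrays $X=A_n(\zeta_1,\ldots,\zeta_{d_n})^\top$ with arbitrary dimensions $d_n$ and matrices $A_n\ne0$.
\begin{itemize}
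\item[(a)] $a_nM_n-b_n\dto\tilde Y$ for all these arrays if and only if $\zeta$ satisfies (\ref{loglog}).
\item[(b)] $a_nM^*_n-b_n\dto\tilde Y$ for all these arrays if and only if $\E\zeta^4<\infty$.
\end{itemize}
\end{cor}

Another consequence is that $a_nM_n^*-b_n\dto\tilde Y$ for every sequence of isotropic log-concave distributions. Their one-dimensional marginals have uniformly bounded fourth moments, and $\mathrm{Var}(|X|^2)\le Cd$ by the thin shell theorem of Klartag and Lehec \cite{KL}.

The proofs in \cite{E,DiE} use strong approximations of $S_n$, whose errors depend on the dimension. We approximate only the quadratic statistic, and only in distribution, but with a small {\em relative} error. By a kernel we mean a symmetric measurable function $h$ on $\HH^2$ with $\|h\|_2^2=\E h(X,X')^2<\infty$. We identify it with its integral operator on $L^2(\PP_X)$. It is canonical if $\E h(z,X)=0$ for all $z$. Put $U_k(h)=2\sum_{i<j\le k}h(X_i,X_j)$.

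\begin{theo}\label{inv}
There is an absolute constant $\ell_0$ with the following property. Let $\ell\ge\ell_0$, $\tau=e^{-\sqrt\ell}$ and $N\ge\tau^{-4}$. Let $h$ be a canonical kernel with eigenvalue sequence $\gamma$ such that
\be\label{kernel}
\|h\|_2\le1,\qquad\sup_z\|h(z,\cdot)\|_2\le2\tau\sqrt N,\qquad\sup|h|\le4\tau N .
\ee
For $u\ge0$ and $u+1\le v\le\ell^{1/4}$ put
$$\cM=\max_{Ne^u<k\le Ne^v}U_k(h)/k,\qquad\cM'=\max_{0\le t\le v-u}Q_\gamma(t).$$
Then for all real $x$,
$$\PP\{\cM\ge x\}\le(1+2\tau^{1/4})\,\PP\{\cM'\ge x-1/\ell\}+e^{-2\ell},$$
and the same inequality holds with $\cM$ and $\cM'$ interchanged.
\end{theo}

Theorem \ref{inv} is proved in Sect. 3. Sect. 4 contains estimates for $Q_\gamma(t)$ which are uniform in $\gamma$. Theorem \ref{main} is proved in Sect. 5, and Theorem \ref{norm} and the corollaries in Sect. 6. In Sect. 7 we treat the change point statistic, give an example with a shifted limit, and return to fixed dimension.

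\section{Proof of the invariance principle}
Throughout the paper,
$$T=e^\ell,\qquad\tau=e^{-\sqrt\ell},\qquad\eta=1/\ell,\qquad q=\lceil\ell\rceil .$$
The letters $C,c$ denote positive constants which may change from line to line and do not depend on the distribution. Inequalities are claimed only for large $\ell$. Note that $\ell^Ce^{C\ell^{1/4}}=\tau^{-o(1)}$ and $\tau^{-C}=T^{o(1)}$.

We call a random variable $R$ {\em negligible} if $\|R\|_q=o(\eta)$, uniformly in all parameters. By Markov's inequality we then have $\PP\{|R|>\eta/10\}\le T^{-3}$. The maximum of $\ell^C$ negligible variables is negligible, because $\ell^{C/q}$ is bounded.

We need three known inequalities. If $R$ is an $L^2$-limit of polynomials of degree at most two in jointly normal variables, then by hypercontractivity (Chapters 5 and 6 of \cite{J})
\be\label{hyper}
\|R\|_q\le q\|R\|_2,\qquad\PP\{|R|>t\|R\|_2\}\le Ce^{-ct}.
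\ee
For independent centered vectors $Y_i$ in a Hilbert space we have Rosenthal's inequality (Theorem 4.1 in \cite{P}),
\be\label{ros}
\Big\|\max_k\Big|\sum_{i\le k}Y_i\Big|\Big\|_q\le Cq\Big\{\Big(\sum_i\E|Y_i|^2\Big)^{1/2}+\Big(\sum_i\E|Y_i|^q\Big)^{1/q}\Big\}.
\ee
Finally, let $h$ be a bounded canonical kernel and $E$ a set of pairs $i<j\le k$. By Theorem 3.2 in \cite{GLZ} and decoupling \cite{dlP}, the $L^q$-norm of $\sum_Eh(X_i,X_j)$ is at most
$$Cq^2\big(|E|^{1/2}\|h\|_2+\sqrt k\,\sup_z\|h(z,\cdot)\|_2+\sup|h|\big).$$
Under (\ref{kernel}), and for $k\le Ne^{\ell^{1/4}}$, this gives
\be\label{glz}
\Big\|\sum_{(i,j)\in E}h(X_i,X_j)\Big\|_q\le Cq^2\big(|E|^{1/2}+\sqrt\tau N\big).
\ee

\step{1} We discretize time. Choose a set $\cK$ of at most $\ell^{11}$ integers in $(Ne^u,Ne^v]$ which contains the first and the last integer of this interval, and whose consecutive elements $k<k'$ satisfy $k'/k\le1+\ell^{-10}$. As $U_k(h)$ is a martingale, Doob's inequality and (\ref{glz}) give
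$$\Big\|\max_{k\le m\le k'}|U_m(h)/m-U_k(h)/k|\Big\|_q\le Cq^2(\ell^{-5}+\sqrt\tau)=o(\eta).$$
So $\cM-\max_{k\in\cK}U_k(h)/k$ is negligible.

Write $Z_l(t)=e^{-t/2}B_l(e^t)$ with independent Brownian motions $B_l$. Then $e^tQ_\gamma(t)$ is a continuous martingale. By Doob's inequality and (\ref{hyper}), for every $\gamma\in\ell^2$,
\be\label{modulus}
\Big\|\max_{t\le t'\le t+s}|Q_\gamma(t')-Q_\gamma(t)|\Big\|_q\le Cq\sqrt s\,\|\gamma\|_2,\qquad0\le s\le1 .
\ee
By stationarity we may take $\cM'$ to be the maximum over $[\log N+u,\log N+v]$. Then $\cM'-\max_{k\in\cK}Q_\gamma(\log k)$ is negligible too.

\step{2} Write $h=\sum_l\gamma_l\phi_l\otimes\phi_l$ with centered orthonormal functions $\phi_l$. Put $G_{il}=B_l(i)-B_l(i-1)$ and $G_i=(G_{il})_l$, where the $B_l$ are independent of the $X_i$. Extend $h$ symmetrically by
$$h(z,G_j)=\sum_l\gamma_l\phi_l(z)G_{jl},\qquad h(G_i,G_j)=\sum_l\gamma_lG_{il}G_{jl}.$$
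A {\em hybrid} is a vector $V=(V_k)_{k\in\cK}$ of the form $V_k=2k^{-1}\sum_{i<j\le k}h(Y_i,Y_j)$, where each $Y_i$ is chosen deterministically to be $X_i$ or $G_i$. If $Y_i=G_i$ for all $i$, then
$$V_k=Q_\gamma(\log k)-k^{-1}\sum_{i\le k}\sum_l\gamma_l(G_{il}^2-1),$$
and the last term is negligible by (\ref{hyper}). It is therefore enough to prove that any two hybrids satisfy
\be\label{hybrid}
\PP\{\max V\ge x\}\le(1+2\tau^{1/4})\PP\{\max V'\ge x-\eta/2\}+2T^{-3},\qquad x\in\R .
\ee

Fix $i$ and write $V=V^\circ+D$, where $D$ collects the terms containing $Y_i$. Thus $D_k=0$ for $k<i$, and $D_k=2k^{-1}\sum_{j\le k,\,j\ne i}h(Y_i,Y_j)$ otherwise. Given $(Y_j)_{j\ne i}$, the vector $D$ is centered. Its conditional covariance matrix is the Gram matrix of the functions
$$\Psi_k=2k^{-1}I\{k\ge i\}\sum_{j\le k,\,j\ne i}h(\cdot,Y_j)\in L^2(\PP_X),$$
both for $Y_i=X_i$ and for $Y_i=G_i$. Let $H=\sum_k\|\Psi_k\|_2^2$ be the trace of this matrix. We claim that
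\be\label{HD}
\|H\|_{q/2}\le\ell^C/N,\qquad\E|D|^q\le\ell^{Cq}\tau^{q-2}/N .
\ee
Put $g_h(z)=\|h(z,\cdot)\|_2$. By (\ref{kernel}), $\E g_h(X)^q\le(2\tau\sqrt N)^{q-2}$ and $\E|h(X,X')|^q\le(4\tau N)^{q-2}$. Apply (\ref{ros}) to the terms of $\Psi_k$ with $Y_j=X_j$, and note that the other terms form a Gaussian vector. This shows that $\|\Psi_k\|_2$ has $L^q$-norm at most $Cq/\sqrt k$, which gives the first bound. If $Y_i=G_i$, the second bound follows from the first, since $D$ is conditionally Gaussian and $N^{-1/2}\le\tau$. If $Y_i=X_i$, we argue in the same way conditionally on $X_i$ and obtain
$$\E|D_k|^q\le(Cq/k)^q\big(k^{q/2}\E g_h(X)^q+k\,\E|h(X,X')|^q\big)\le(Cq)^q\tau^{q-2}/N .$$
This proves (\ref{HD}).

\step{3} We use Lindeberg's replacement method, as Rotar' \cite{R} did for multilinear forms, and insert the resulting bound into itself. (An iterated Lindeberg argument for absolute errors appears in \cite{CCKK}.) Let $\pi(x)$ be the maximum of $\PP\{\max V\ge x\}$ over all hybrids. Take a smooth function $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,-1]$ and $\chi=0$ on $[0,\infty)$. With $\epsilon=\ell^{-2}$ put
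$$F(z)=1-\prod_{k\in\cK}\chi((z_k-x)/\epsilon),\qquad z\in\R^\cK .$$
Then $I\{\max z\ge x\}\le F(z)\le I\{\max z>x-\epsilon\}$.

Expand $F(V^\circ+D)$ to second order at $V^\circ$. The expectation of the Taylor polynomial is the same for $Y_i=X_i$ and $Y_i=G_i$. The remainder is at most $\ell^C|D|^3$ in absolute value, and it vanishes if $|D|\le\sqrt\tau$ and $\max V^\circ<x-2\epsilon$. Its absolute mean is therefore at most
\be\label{rem}
\ell^C\sqrt\tau\,\E HI\{\max V^\circ\ge x-2\epsilon\}+\ell^C\tau^{-(q-3)/2}\E|D|^q .
\ee
By (\ref{HD}), the second term is at most $T^{-4}/N$, and $\PP\{|D|>\epsilon\}\le T^{-3}$. The event in the first term thus has probability at most $p:=\pi(x-3\epsilon)+T^{-3}$. Since $p^{-2/q}\le e^6$, H\"older's inequality and (\ref{HD}) bound (\ref{rem}) by $\ell^C\sqrt\tau\,p/N$.

Any two hybrids differ by at most $Ne^{\ell^{1/4}}$ replacements. Hence, for every hybrid $V'$ and every $x$,
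$$\pi(x)\le\PP\{\max V'\ge x-\epsilon\}+\tau^{1/4}\big(\pi(x-3\epsilon)+T^{-3}\big).$$
Iterate this $m=\lceil12\sqrt\ell\,\rceil$ times. As $\tau^{m/4}\le T^{-3}$ and $3m\epsilon\le\eta/2$, we arrive at (\ref{hybrid}). $\Box$

\section{Estimates for Gaussian quadratic forms}
From now on $\ell=LLn$, so that $T=Ln$. The assertions of Theorems \ref{main} and \ref{norm} are invariant under scaling of $X$, and we assume that
$$\|\Sigma\|_2=\|\lambda\|_2=1 .$$
Put $p_\gamma(x)=\PP\{Q_\gamma>x\}$. If $0\ne\gamma\ge0$, then $Q_\gamma$ is self-decomposable, and so is its sum with an independent exponential variable. Self-decomposable distributions are unimodal \cite{Y}. Moreover, a mode of a unimodal distribution lies within $\sqrt3$ standard deviations of the mean \cite{JR}. We use the version of $f_\gamma$ which is continuous in the interior of the support.

\begin{lem}\label{llt}
There is a $c_0>0$ such that $c_0\le f_v(u)\le1/c_0$ for all non-negative unit vectors $v\in\ell^2$ and all $|u|\le c_0$. If $v_n,v_n'$ are such vectors with $\|v_n-v_n'\|_2\to0$, and $u_n\to0$, then $f_{v_n'}(u_n)-f_{v_n}(0)\to0$.
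\end{lem}
\pf Rearrange the vectors in decreasing order, and pass to a subsequence along which $v_n\to\beta$ coordinatewise. Then also $v_n'\to\beta$ coordinatewise. Characteristic functions show that $Q_{v_n}$ converges in distribution to $Q$, the sum of $Q_\beta$ and an independent centered normal variable with variance $2-2\|\beta\|_2^2$. By the subsequence principle, both assertions follow once we show that $f_{v_n}(u_n)\to f(0)\in(0,\infty)$, where $f$ is the density of $Q$.

Suppose that $\beta_1^2+\beta_2^2<1$. The third elementary symmetric function of the $v_{n,i}^2$ is at least $(1-v_{n,1}^2-v_{n,2}^2)^2/6$. Hence, for some $\delta>0$ and large $n$,
$$|\E e^{itQ_{v_n}}|=\prod_l(1+4v_{n,l}^2t^2)^{-1/4}\le(1+\delta t^6)^{-1/4}.$$
So $f$ is continuous and $f_{v_n}\to f$ uniformly. If $\beta_1=0$, then $Q$ is normal and $f(0)>0$. Otherwise $Q=\beta_1(Z_1^2-1)+R$, where $R$ is independent of $Z_1$ and $\PP\{R\le0\}>0$. This again gives $f(0)>0$.

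Suppose that $\beta_1^2+\beta_2^2=1$. Polar coordinates show that $Q+\beta_1+\beta_2$ is a mixture of exponential variables. So $f$ is continuous, positive and strictly decreasing on $(-1,\infty)$. For large $n$ the distribution of $Q_{v_n}$ therefore gives more mass to $[-0.9,-0.7]$ than to $[-0.7,-0.5]$. By unimodality, $f_{v_n}$ is non-increasing on $[-1/2,\infty)$. For monotone densities, weak convergence implies locally uniform convergence to a continuous limit density. $\Box$

\medskip
If $\theta\sup_i\gamma_i<1$, we put
$$K(\gamma)=\log\E e^{a_nQ_\gamma}=-\frac12\sum_i\big(\log(1-\theta\gamma_i)+\theta\gamma_i\big),\qquad r_i(\gamma)=\frac{\theta\gamma_i}{1-\theta\gamma_i}.$$
Let $\tilde\PP_\gamma$ be the probability measure with density $\exp(a_nQ_\gamma-K(\gamma))$. Under $\tilde\PP_\gamma$ the variables $(1-\theta\gamma_i)^{1/2}Z_i$ are i.i.d. standard normal. We abbreviate
$$r=r(\lambda),\qquad\sigma=\|r\|_2/2,\qquad\kappa=a_nx_n=\tfrac12\sum_i\theta\lambda_ir_i,\qquad\Theta=\theta^2\Sigma(I-\theta\Sigma)^{-1}.$$
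Equation (\ref{theta}) says that $\kappa-K(\lambda)=\ell$. Comparing power series gives $0\le K(\lambda)\le\kappa/2$. We also have $\theta^2\le2\kappa$, $x_n=\sum_i\lambda_ir_i\le\|r\|_2$ and $r_i=\theta\lambda_i+\theta\lambda_ir_i$. Since $\theta<1/2$ would force $\kappa<1$, it follows that
\be\label{sizes}
\ell\le\kappa\le2\ell,\qquad1/2\le\theta\le2\sqrt\ell,\qquad\sqrt{2\ell}\le x_n\le2\sigma\le6\ell,\qquad(1-\theta\lambda_1)^{-1}\le7\ell .
\ee

\begin{lem}\label{deficit}
Let $0\le\Sigma'\le\Sigma$, let $\alpha$ be the eigenvalue sequence of $\Sigma'$, and put $w=\tr\Theta(\Sigma-\Sigma')$. Then
$$\frac{w}{8(1+w)}\le K(\lambda)-K(\alpha)\le\frac w2 .$$
\end{lem}
\pf Put $D=\Sigma-\Sigma'$, $\Sigma_t=\Sigma-tD$, $R_t=(I-\theta\Sigma_t)^{-1}$ and $\varphi(t)=\log\det R_t-\theta\tr\Sigma_t$ for $0\le t\le1$. Then $\varphi(0)-\varphi(1)=2(K(\lambda)-K(\alpha))$. We have $\varphi'(t)=-\theta\tr(R_t-I)D\le0$ and $\varphi'(0)=-w$. Since $\theta R_t\le\theta I+\Theta$ and $\theta^2\tr D^2\le\theta^2\tr\Sigma D\le w$,
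$$0\le\varphi''(t)=\|\theta D^{1/2}R_tD^{1/2}\|_2^2\le\|\theta D+D^{1/2}\Theta D^{1/2}\|_2^2\le2w+2w^2 .$$
Convexity gives the upper bound. For the lower bound use $\varphi(0)-\varphi(1)\ge\varphi(0)-\varphi(t)\ge tw-t^2w(1+w)$ with $t=1/(2+2w)$. $\Box$

\medskip
We call a sequence of levels $x$ {\em critical} if $a_nx=\kappa+O(\log\ell)$. Then $x\sim x_n$, and $x+O(\eta)$ is critical as well, since $a_n\eta\to0$. Constants may depend on the implied constant in this definition.

\begin{lem}\label{tails}
Let $x$ be critical and let $0\le\nu\le\lambda$ coordinatewise.
\begin{itemize}
\item[(a)] We have $b_n=\kappa+O(\log\ell)$ and
$$T\kappa\,p_\lambda(x)\sim e^{b_n-a_nx},\qquad a_n\int_x^\infty p_\lambda(s)\,ds\sim p_\lambda(x),\qquad p_\lambda(x/3)\le T^{-1/20}.$$
\item[(b)] We have $p_\nu\le p_\lambda$ on $[7,\infty)$, and $p_\nu(x+O(\eta))=p_\nu(x)+o(p_\lambda(x))$ uniformly in $\nu$.
\item[(c)] If $K(\lambda)-K(\nu)\to0$, then $p_\nu(x)\sim p_\lambda(x)$.
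\item[(d)] $\displaystyle a_n\int_x^\infty(p_\lambda(s)-p_\nu(s))\,ds\ge c\min\{K(\lambda)-K(\nu),1\}\,p_\lambda(x)$.
\end{itemize}
\end{lem}
\pf Under $\tilde\PP_\nu$ the variable $a_n(Q_\nu-x)$ is distributed as $m_\nu+\frac12Q_{r(\nu)}$, where $m_\nu=\frac12\sum_i(r_i(\nu)-\theta\nu_i)-a_nx$. Denoting its density by $\tilde f_\nu$, we have
\be\label{tilt}
f_\nu(x+u/a_n)=a_ne^{K(\nu)-a_nx-u}\tilde f_\nu(u).
\ee
Put $e_i=\theta(\lambda_i-\nu_i)$ and $w=w(\nu)=\sum_ir_ie_i$. This is the quantity $w$ of Lemma \ref{deficit} for the operator $\Sigma'$ which has eigenvalues $\nu_i$ in the eigenbasis of $\Sigma$. We have $e_i\le r_i\le2\sigma$ and $e_i\le r_i-r_i(\nu)\le(1+r_i)^2e_i$. Consequently
$$\|r-r(\nu)\|_2\le\sqrt w+(2+2\sigma)w,\qquad|m_\nu|\le(1+\sigma)w+O(\log\ell).$$
Let $v=r/\|r\|_2$ and recall that $\sigma\ge\sqrt{\ell/2}$. Lemma \ref{llt} shows that, for a small absolute constant $w_0\le1/4$,
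\begin{align}
\sigma\tilde f_\nu(u)&=f_v(0)+o(1)\quad\mbox{uniformly for }|u|\le\sqrt\sigma,&&\mbox{if }w\to0,\label{loc1}\\
\sigma\tilde f_\nu(u)&\ge c\quad\mbox{for }|u|\le c\sigma,&&\mbox{if }w\le w_0.\label{loc2}
\end{align}

Taking $\nu=\lambda$, $x=x_n$ and $u=0$ in (\ref{tilt}), we find that $b_n=\kappa+\log(\kappa f_v(0)/\sigma)=\kappa+O(\log\ell)$. If $w\to0$, we integrate (\ref{tilt}) over $u>0$ and use (\ref{loc1}) to get
\be\label{pasymp}
p_\nu(x)\sim e^{K(\nu)-a_nx}f_v(0)/\sigma .
\ee
Integrating against $u\,du$ gives the same expression for $a_n\int_x^\infty p_\nu$. In view of Lemma \ref{deficit}, this proves (c) and the two asymptotic relations in (a). Since $K(\lambda/4)\le K(\lambda)/16\le\kappa/32$, Markov's inequality gives $p_\lambda(x/3)\le\exp(\kappa/32-a_nx/12)\le T^{-1/20}$.

For (b) we combine interpolation with unimodality, an idea used by Sz\'ekely and Bakirov \cite{SB}. Let $\nu^t=\lambda-t(\lambda-\nu)$ and let $\mathcal E$ be an independent standard exponential variable. Weighting by $Z_i^2$ turns the $\chi_1^2$ distribution into $\chi_3^2$. Hence, for $t<1$ and $\lambda_i>0$,
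$$\E(Z_i^2-1)I\{Q_{\nu^t}>s\}=\PP\{Q_{\nu^t}\le s<Q_{\nu^t}+2\nu_i^t\mathcal E\}=2\nu_i^tf_{t,i}(s),$$
where $f_{t,i}$ is the density of $Q_{\nu^t}+2\nu_i^t\mathcal E$. Differentiating $\E(Q_{\nu^t}-s)_+$ with respect to $t$, we obtain
\be\label{interp}
\int_s^\infty(p_\lambda-p_\nu)=\int_0^1\sum_i(\lambda_i-\nu_i)\,2\nu_i^tf_{t,i}(s)\,dt .
\ee
Each $f_{t,i}$ is unimodal, with mean at most $2$ and variance at most $6$. It is therefore non-increasing on $[7,\infty)$. The same then holds for the left side of (\ref{interp}), and so $p_\nu\le p_\lambda$ there. The density $f_\nu$ is also non-increasing on $[7,\infty)$. Thus for $s=x+O(\eta)$,
$$f_\nu(s)\le a_np_\nu(s-1/a_n)\le a_np_\lambda(s-1/a_n)\le Ca_np_\lambda(x).$$
As $a_n\eta\to0$, (b) follows.

For (d), let $t\le t_0:=\min\{1/2,w_0/w\}$. Then $w(\nu^t)\le w_0$ and $\nu_i^t\ge\lambda_i/2$. Also $te_i(1+r_i)\le\sqrt{w_0}+w_0\le1$, which means that $1-\theta\nu_i^t\le2(1-\theta\lambda_i)$. Hence $r_i/4\le r_i(\nu^t)\le2\sigma$. By (\ref{tilt}), (\ref{loc2}), Lemma \ref{deficit}, and (\ref{pasymp}) for $\lambda$,
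$$2\nu_i^tf_{t,i}(x)=e^{K(\nu^t)-a_nx}\int_0^\infty e^{-u/r_i(\nu^t)}\tilde f_{\nu^t}(-u)\,du\ge c\,r_i\,p_\lambda(x).$$
So (\ref{interp}) at $s=x$ is at least $c\,t_0w\,p_\lambda(x)/\theta$. Finally, $t_0w\ge\min\{K(\lambda)-K(\nu),w_0\}$ by Lemma \ref{deficit}. $\Box$

\medskip
For a fixed finite set of weights, high crossings of $Q_\gamma(t)$ were studied by Piterbarg \cite{Pit}. We need a formula which is uniform in the weights, and derive it by comparing crossings with sojourn times, following Berman's approach \cite{B}.

\begin{lem}\label{OU}
Let $x$ be critical. Uniformly over $\ell^{1/8}\le s\le\ell$, and over all real sequences $\gamma$ with $\|\gamma\|_2\le1$, $\theta\sup_i\gamma_i<1$ and $K(\gamma)\le K(\lambda)+1$,
$$\PP\Big\{\max_{0\le t\le s}Q_\gamma(t)\ge x\Big\}=(1+o(1))\,s\kappa\,p_\gamma(x)+o(1/T).$$
\end{lem}
\pf Put $V(t)=\sum_i\gamma_i^2Z_i(t)^2$ and $R(t)=\theta^2V(t)-\theta Q_\gamma(t)$. The key identity is
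$$R(0)=-\theta\sum_i\gamma_i\big((1-\theta\gamma_i)Z_i^2-1\big).$$
It shows that under $\tilde\PP_\gamma$ the variable $R(0)$ is a centered Gaussian quadratic form with variance at most $8\ell$. By (\ref{hyper}),
$$\PP\{Q_\gamma\ge x-\eta,\ |R(0)|>\ell^{3/4}-\eta\}\le Ce^{K(\gamma)-a_n(x-\eta)}e^{-c\ell^{1/4}}\le\ell^CT^{-1}e^{-c\ell^{1/4}}.$$
Up to an additive constant, $R(t)$ equals $Q_{\theta^2\gamma^2-\theta\gamma}(t)$. So by (\ref{modulus}) the oscillations of $Q_\gamma$ and $R$ over the cells of a grid with mesh $\ell^{-10}$ are negligible. With $\cT=\inf\{t\ge0:Q_\gamma(t)\ge x\}$, a union bound gives
\be\label{bad}
\PP\{\cT\le s,\ |R(\cT)|>\ell^{3/4}\}\le T^{-1}e^{-\ell^{1/5}}.
\ee

Let $G=\{0<\cT\le s,\ |R(\cT)|\le\ell^{3/4}\}$. On $G$ we have $Q_\gamma(\cT)=x$ and $\theta^2V(\cT)\sim2\kappa$, and hence $x^2/(4V(\cT))\sim\kappa/2$. By the strong Markov property, on $G$,
$$Q_\gamma(\cT+t)=e^{-t}x+2\big(e^{-t}(1-e^{-t})V(\cT)\big)^{1/2}Z'+(1-e^{-t})Q'.$$
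Here, given the past up to $\cT$, the variable $Z'$ is standard normal and $Q'$ is distributed as $Q_\gamma$. The right side exceeds $x$ exactly when $2(V(\cT)/(e^t-1))^{1/2}Z'>x-Q'$. We have $x\ge\sqrt\ell$, and $|Q'|\le\ell^{1/4}$ except with probability $Ce^{-c\ell^{1/4}}$. So for $1\le s'\le\ell$, the conditional expectation of the time spent above $x$ during $[\cT,\cT+s']$ equals, uniformly on $G$,
$$\int_0^{s'}\PP\Big\{Z'>(1+o(1))\sqrt{\kappa(e^t-1)/2}\Big\}dt+O(\ell e^{-c\ell^{1/4}})=\frac{1+o(1)}{\kappa}.$$
We used here that $\int_0^\infty\PP\{Z'>\sqrt u\}\,du=1/2$.

Write $p=p_\gamma(x)$ and note that $p\to0$. The expected time spent above $x$ during $[0,s+1]$ is $(s+1)p$. Therefore $\PP(G)\le(1+o(1))s\kappa p$. For the converse, recall that the correlation between any two square integrable functions of $(Z_i(0))_i$ and $(Z_i(t))_i$ is at most $e^{-t/2}$. So the event $\{\cT=0\}$ contributes at most $sp^2+2p=o(sp)$ to the expected time spent above $x$ during $[0,s]$. With (\ref{bad}) we get
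$$sp\le(1+o(1))\PP(G)/\kappa+o(sp)+sT^{-1}e^{-\ell^{1/5}}.$$
Since $0\le\PP\{\cT\le s\}-\PP(G)\le p+o(1/T)$, the lemma follows. $\Box$

\begin{lem}\label{couple}
If $\|\gamma\|_2\le1$ and $\sup_i|\gamma_i|\le\delta$, then $Q_\gamma$ can be coupled with a centered normal variable of variance $2\|\gamma\|_2^2$ so that their $L^q$-distance is at most $Cq^2\sqrt\delta$.
\end{lem}
\pf The quadratic variation of the martingale $\sum_i\gamma_i(B_i(t)^2-t)$ at time $1$ is $A=4\int_0^1\sum_i\gamma_i^2B_i(t)^2dt$. We have $\E A=2\|\gamma\|_2^2$, and $\|A-\E A\|_q\le Cq\delta$ by (\ref{hyper}). By the Dambis-Dubins-Schwarz theorem, $Q_\gamma=B(A)$ for a Brownian motion $B$ in a filtration for which $A$ is a stopping time. The Burkholder-Davis-Gundy inequality gives $\|B(A)-B(\E A)\|_q\le Cq\|A-\E A\|_q^{1/2}$. $\Box$

\section{Proof of Theorem \ref{main}}
Fix $y\in\R$ and put $x=(b_n+y)/a_n$. By Lemma \ref{tails}(a) this level is critical, and $T\kappa p_\lambda(x)\to e^{-y}$. Let
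$$J=\lceil(T-4\sqrt\ell)/\ell^{1/4}\rceil,\qquad\Lambda=(T-4\sqrt\ell)/J,\qquad N_j=\tau^{-4}e^{j\Lambda},\qquad I_j=(N_{j-1},N_j].$$
Then $N_J=n$, $\Lambda\le\ell^{1/4}$ and $\Lambda\sim\ell^{1/4}$.

On the block $I_j$ we use two truncation levels,
$$t_j=\tau N_{j-1}\qquad\mbox{and}\qquad t_j^+=N_j/\tau^2 .$$
This is a version for quadratic statistics of the double truncation of Feller \cite{F} and Einmahl \cite{E}. As in \cite{E,DiE}, the approximation has to be accurate only when the statistic is large.

\step{1} Let $h(z,z')=\langle z,z'\rangle$ and $g(z)^2=\E h(z,X)^2=\langle\Sigma z,z\rangle$. Inside expectations, $h$ stands for $h(X,X')$. We have $\E h^2=\E g(X)^2=1$. For $t>0$ put
$$\cA_t=\{z:g(z)^2\le\tau t\},\qquad h_t=h\,I_{\cA_t\times\cA_t}I\{|h|\le t\},$$
$$\Delta(t)=t\,\PP\{X\notin\cA_t\}+t\,\E|h|I\{|h|>t\}.$$
Summing geometric series under the expectation, we get
\be\label{sumDelta}
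\sum_j\Delta(t_j)\le4/\tau,\qquad\sum_j\Delta(t_j^+)\le4/\tau .
\ee
Write $h_t(z,z')=\bar h_t(z,z')+\psi_t(z)+\psi_t(z')+c_t$, where $\bar h_t$ is canonical and $\E\psi_t(X)=0$. Since $h$ is canonical,
$$\psi_t(z)+c_t=-I_{\cA_t}(z)\Big(\E h(z,X)I\{X\notin\cA_t\}+\E h(z,X)I\{X\in\cA_t,\,|h(z,X)|>t\}\Big).$$
In absolute value, the first expectation is at most $g(z)\PP\{X\notin\cA_t\}^{1/2}$. The second is at most $g(z)\PP\{|h(z,X)|>t\}^{1/2}$, and also at most $g(z)^2/t$. Moreover, $0\le\E hI_{\cA_t\times\cA_t}=\E hI_{\cA_t^c\times\cA_t^c}\le\PP\{X\notin\cA_t\}$. Hence
\be\label{psi}
|c_t|\le\Delta(t)/t,\qquad\E\psi_t(X)^2\le2\Delta(t)/t,\qquad\sup|\psi_t|\le2\sqrt{\tau\Delta(t)}+2\tau .
\ee

Let $E(t,N)$ be the union of the events $\{X_i\notin\cA_t\}$, $i\le N$, and $\{|h(X_i,X_{i'})|>t\}$, $i<i'\le N$. The probabilities of these events add up to at most
\be\label{jumps}
(N/t+N^2/t^2)\Delta(t).
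\ee
Outside $E(t,N)$ we have, for all $k\le N$,
\be\label{R}
\frac{|U_k-U_k(\bar h_t)|}{k}\le R(t,N):=2\max_{m\le N}\Big|\sum_{i\le m}\psi_t(X_i)\Big|+N|c_t| .
\ee

We claim that with probability tending to one,
\be\label{crude}
\max_{k\le N_0}\frac{|U_k|}k\le\ell^{1/3}\qquad\mbox{and}\qquad\max_{j\le J}\max_{k\in I_j}\frac{|U_k-U_k(\bar h_{t_j})|}k\le2\ell^{1/3}.
\ee
For any canonical kernel $\varphi$, the H\'ajek-R\'enyi-Chow inequality for martingales gives
\be\label{HR}
\PP\Big\{\max_{N\le k\le N'}|U_k(\varphi)|/k>u\Big\}\le C\big(1+\log(N'/N)\big)\|\varphi\|_2^2/u^2 .
\ee
This proves the first part of (\ref{crude}), since $\log N_0=4\sqrt\ell$. By (\ref{sumDelta})--(\ref{jumps}) and Doob's inequality,
$$\sum_j\PP(E(t_j^+,N_j))+\sum_j\E R(t_j^+,N_j)^2\le C\tau .$$
So it remains to compare $\bar h_{t_j^+}$ with $\bar h_{t_j}$. Any positive number lies in at most $2+3\sqrt\ell/\Lambda$ of the intervals $(t_j,t_j^+]$. It follows that
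$$\sum_j\|\bar h_{t_j^+}-\bar h_{t_j}\|_2^2\le\sum_j\|h_{t_j^+}-h_{t_j}\|_2^2\le2+3\sqrt\ell/\Lambda .$$
Applying (\ref{HR}) on each block with $u=\ell^{1/3}$ gives a total probability $O(\ell^{-1/6})$. This proves (\ref{crude}).

\step{2} Fix $j$, put $t=t_j$, and let $\gamma$ be the eigenvalue sequence of $\bar h_t$. Some $\gamma_i$ may be negative. We replace $\gamma$ by a sequence $\nu=\nu^{(j)}$ with $0\le\nu\le\lambda$. All estimates are uniform in $j$. Put
$$w(t)=\E\langle\Theta X,X\rangle I\{X\notin\cA_t\},\qquad\rho(t)=\E h^2I_{\cA_t\times\cA_t}I\{|h|>t\}.$$
The kernel $h'=hI_{\cA_t\times\cA_t}$ has the same non-zero eigenvalues $\alpha_1\ge\alpha_2\ge\ldots$ as the operator $\Sigma'=\E(X\otimes X)I\{X\in\cA_t\}\le\Sigma$. In particular $0\le\alpha\le\lambda$. By Schur's test,
$$\|h'-h_t\|\le\sup_{z\in\cA_t}\E|h(z,X)|I\{|h(z,X)|>t\}\le\tau .$$
Since $\Delta(t)/t\le4\tau^2$, (\ref{psi}) gives $\|h_t-\bar h_t\|_2\le5\tau$. Therefore
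$$\|h'-\bar h_t\|\le6\tau,\qquad\|\gamma\|_2^2=\|\alpha\|_2^2-\rho(t)+O(\tau).$$

Let $m=\lceil1/\tau\rceil$. Label $\gamma$ so that $\gamma_1\ge\ldots\ge\gamma_m$ are its $m$ largest non-negative entries, adding zeros if necessary. By Weyl's inequality, $|\gamma_i-\alpha_i|\le6\tau$ for $i\le m$, and no entry of $\gamma$ is below $-6\tau$. Consequently $|\gamma_i|\le\sqrt\tau$ and $\alpha_i\le\sqrt\tau$ for $i>m$, and
$$\sum_{i\le m}(\gamma_i-\alpha_i)^2=O(\tau),\qquad\sum_{i>m}\gamma_i^2=\sum_{i>m}\alpha_i^2-\rho(t)+O(\sqrt\tau).$$
Put $\nu_i=\alpha_i$ for $i\le m$ and $\nu_i=\vartheta\alpha_i$ for $i>m$. We choose $\vartheta\in[0,1]$ so that $\sum_{i>m}\nu_i^2=\sum_{i>m}\gamma_i^2+O(\sqrt\tau)$.

Use the same $Z_i$, $i\le m$, in $Q_\gamma$ and $Q_\nu$, and apply Lemma \ref{couple} to the two remaining sums. This gives a coupling with $\|Q_\gamma-Q_\nu\|_q\le Cq^2\tau^{1/4}$. Hence
\be\label{gammanu}
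p_\nu(u+\eta)-T^{-3}\le p_\gamma(u)\le p_\nu(u-\eta)+T^{-3},\qquad u\in\R .
\ee

By (\ref{sizes}), $1-\theta\gamma_1\ge1/(8\ell)$. For $\mu\le1-1/(8\ell)$, the function $-\frac12(\log(1-\mu)+\mu)$ has derivative $O(\ell|\mu|)$. Near zero it equals $\mu^2/4+O(|\mu|^3)$. Using the first fact for $i\le m$ and the second for $i>m$, we get
$$K(\gamma)=K(\nu)+o(1),\qquad K(\alpha)-K(\nu)=\theta^2\rho(t)/4+o(1).$$
In particular, Lemma \ref{OU} applies to $\gamma$. Define the non-increasing function
$$\omega(t)=w(t)+\theta^2\E h^2I\{|h|>t\}.$$
Since $\theta^2\Sigma\le\Theta$, we have
\be\label{omega}
w(t)+\theta^2\rho(t)\le\omega(t)\le3w(t)+\theta^2\rho(t).
\ee
Lemma \ref{deficit}, applied to $\Sigma'$, now gives
\be\label{Komega}
c\min\{\omega(t_j),1\}-o(1)\le K(\lambda)-K(\nu^{(j)})\le\omega(t_j)+o(1).
\ee

\step{3} The kernel $\bar h_{t_j}$ satisfies (\ref{kernel}) with $N=N_{j-1}$. For an interval $I\subset I_j$ put $\bar M(I)=\max_{k\in I}U_k(\bar h_{t_j})/k$. Suppose that $I$ has logarithmic length $s\ge\ell^{1/8}$. Combining Theorem \ref{inv}, Lemma \ref{OU}, (\ref{gammanu}) and Lemma \ref{tails}(b), we obtain
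\be\label{block}
\PP\{\bar M(I)>x+O(\eta)\}=s\kappa\,p_{\nu^{(j)}}(x)+o(s/T).
\ee
At half this level we use (\ref{modulus}) and a union bound in place of Lemma \ref{OU}. This gives
\be\label{half}
\PP\{\bar M(I_j)\ge x/2-1\}\le\ell^C\big(p_\lambda(x/3)+T^{-2}\big)\le T^{-1/25}.
\ee

\step{4} We show that with probability tending to one, every $j\le J$ has the following property:
\be\label{fine}
\mbox{if }\bar M(I_j)\ge x/2,\mbox{ then }E(t_j,N_j)\mbox{ does not occur and }R(t_j,N_j)\le\eta .
\ee
By (\ref{sumDelta}), at most $4\tau^{-3}=T^{o(1)}$ indices satisfy $\Delta(t_j)>\tau^2$. By (\ref{half}), the probability that $\bar M(I_j)\ge x/2$ for one of them tends to zero. For the other indices, (\ref{psi}) gives
$$N_j|c_{t_j}|\le e^\Lambda\tau,\qquad N_j\E\psi_{t_j}(X)^2\le2e^\Lambda\tau,\qquad\sup|\psi_{t_j}|\le4\tau .$$
So $R(t_j,N_j)$ is negligible for these indices, by (\ref{ros}). As $J\le T$, this deals with the second conclusion in (\ref{fine}).

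Each event in the union $E(t_j,N_j)$ depends on at most two observations, say $X_i$ and $X_{i'}$. Replace these by independent copies. This changes $\bar M(I_j)$ by at most $O(\tau)$ plus four terms of the form
$$\frac2{N_{j-1}}\max_{k\le N_j}\Big|\sum_{l\le k,\ l\ne i,i'}\bar h_{t_j}(z,X_l)\Big| .$$
By (\ref{ros}) and (\ref{kernel}), such a term has $L^q$-norm at most $Cqe^\Lambda\tau$, uniformly in $z$. The modified maximum is independent of $X_i,X_{i'}$ and satisfies (\ref{half}). Hence
$$\PP\{\bar M(I_j)\ge x/2\mid X_i,X_{i'}\}\le2T^{-1/25}.$$
From (\ref{jumps}) and (\ref{sumDelta}) we conclude that
$$\sum_j\PP\big(E(t_j,N_j)\cap\{\bar M(I_j)\ge x/2\}\big)\le Ce^{2\Lambda}\tau^{-3}T^{-1/25}\to0 .$$
This proves (\ref{fine}).

Assume that (\ref{crude}) and (\ref{fine}) hold. If $\bar M(I_j)\ge x/2$, then $\bar M(I_j)$ and $\max_{k\in I_j}U_k/k$ differ by at most $\eta$, by (\ref{R}). Otherwise both are less than $x-\eta$, since $x\ge\sqrt\ell$. Thus
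\be\label{sandwich}
\PP\{\max_j\bar M(I_j)\le x-\eta\}-o(1)\le\PP\{M_n\le x\}\le\PP\{\max_j\bar M(I_j)\le x+\eta\}+o(1).
\ee

\step{5} Split $I_j$ into an initial interval $I_j'$ of logarithmic length $\ell^{1/8}$ and the remaining interval $I_j''$. By (\ref{block}),
$$\sum_j\PP\{\bar M(I_j')>x-\eta\}=O(J\ell^{1/8}/T)\to0 .$$
For $k\in I_j''$, delete from $U_k(\bar h_{t_j})$ all pairs with an index at most $N_{j-1}$. The deleted part is a martingale in $k$ and involves at most $kN_{j-1}$ pairs. Apply (\ref{glz}) and Doob's inequality on dyadic ranges of $k$. The resulting change in $\bar M(I_j'')$ has $L^q$-norm at most $Cq^2(e^{-\ell^{1/8}/2}+\sqrt\tau)$, so it is negligible.

The new maxima depend on disjoint sets of observations and are therefore independent. By (\ref{block}), the $j$-th one exceeds $x+O(\eta)$ with probability $\Lambda\kappa p_{\nu^{(j)}}(x)+o(\Lambda/T)=O(1/J)$. Since $J\Lambda\sim T$, we obtain from (\ref{sandwich}) the following formula, valid for every array:
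\be\label{general}
\PP\{a_nM_n-b_n\le y\}=\exp\Big(-\frac{e^{-y}}J\sum_{j=1}^J\frac{p_{\nu^{(j)}}(x)}{p_\lambda(x)}\Big)+o(1).
\ee
The sequences $\nu^{(j)}$ do not depend on $y$. By Lemma \ref{tails}(b) each ratio is at most one. This proves part (a).

\step{6} We next show that $a_nM_n-b_n\dto\tilde Y$ if and only if
\be\label{L2}
\omega(n^\epsilon)\to0\quad\mbox{for every }\epsilon>0 .
\ee
Assume (\ref{L2}). For $j\ge\epsilon J$ we have $t_j\ge n^{\epsilon/2}$. By (\ref{Komega}) and Lemma \ref{tails}(c), the corresponding ratios in (\ref{general}) tend to one uniformly. As $\epsilon$ is arbitrary, convergence follows.

Conversely, assume convergence and put $\bar p=J^{-1}\sum_jp_{\nu^{(j)}}$. By (\ref{general}), $T\kappa\,\bar p((b_n+y)/a_n)\to e^{-y}$ for all $y$. Fatou's lemma and Lemma \ref{tails}(a),(b) then give
\be\label{fatou}
T\kappa\,a_n\int_{b_n/a_n}^\infty(p_\lambda-\bar p)\to0 .
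\ee
If (\ref{L2}) fails, there is an $\epsilon\in(0,1)$ such that $\omega(n^\epsilon)\ge\epsilon$ along a subsequence. For $j\le\epsilon J/2$ we have $t_j\le n^\epsilon$, and so $K(\lambda)-K(\nu^{(j)})\ge c\epsilon$ by (\ref{Komega}). By Lemma \ref{tails}(b),(d), the left side of (\ref{fatou}) is then at least $c\epsilon^2$ along the subsequence. This is a contradiction.

It remains to prove that (\ref{L2}) is equivalent to (\ref{L}). Put $\xi=\theta\langle(I-\theta\Sigma)^{-1/2}X,X'\rangle$. Then $\E(\xi^2\mid X)=\langle\Theta X,X\rangle$ and $\E\xi^2=2\kappa\in[2\ell,4\ell]$. So (\ref{L}) says that $\E\xi^2I\{|\xi|>n^\epsilon\}\to0$ for every $\epsilon>0$. By (\ref{sizes}),
$$0\le\theta\big((I-\theta\Sigma)^{-1/2}-I\big)\le\Theta\le28\ell^2\Sigma .$$
Hence $|\xi-\theta h|\le28\ell^2\tau t\le t/4$ if $X,X'\in\cA_t$. Also $w(t)=\E\xi^2I\{X\notin\cA_t\}$ and $\PP\{X\notin\cA_t\}\le1/(\tau t)$. For $t=n^\epsilon$ these facts give
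\begin{align*}
\E\xi^2I\{|\xi|>t^2\}&\le2w(t)+4\theta^2\rho(t),\\
w(t)&\le\E\xi^2I\{|\xi|>t^{1/4}\}+\tau^{-1}t^{-1/2},\\
\theta^2\rho(t)&\le4\,\E\xi^2I\{|\xi|>t/4\}.
\end{align*}
In view of (\ref{omega}), the equivalence follows, and Theorem \ref{main} is proved. $\Box$

\section{Proofs of Theorem \ref{norm} and the corollaries}
{\bf Proof of Theorem \ref{norm}.} Let $\bar W_k=\theta k^{-1}\sum_{i\le k}(|X_i|^2-\tr\Sigma)$, so that
$$a_n(|S_k|^2/k-\tr\Sigma)=a_nU_k/k+\bar W_k/2 .$$
Put $n'=\lceil e^{3\sqrt T}\rceil$. By (\ref{D}) and the maximal inequality for reverse martingales, $\max_k|\bar W_k|=o_\PP(\ell)$. Now truncate $W$ at $e^{\sqrt T}$ and center both parts. Apply the maximal inequality in $L^2$ to the bounded part and in $L^1$ to the other part. This gives
\be\label{diag}
\max_{n'\le k\le n}|\bar W_k|\stackrel{\PP}{\to}0 .
\ee

Let $\ell'=LLn'=\ell/2+O(1)$, and let $a',x'$ be the constants (\ref{const}) for the same distribution and sample size $n'$. Theorem \ref{main}(a) is uniform in the distribution. With Lemma \ref{tails}(a) it shows that $M_{n'}\le(1+o(1))x'$ with probability tending to one. The concave function $a\mapsto ax'-\log\E e^{aQ_\lambda}$ attains its maximum $\ell'$ at $a'$. Thus $a_nx'\le\ell'+K(\lambda)=\kappa-\ell/2+O(1)$. It follows that with probability tending to one,
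$$\max_{k\le n'}\big(a_nU_k/k+|\bar W_k|\big)\le b_n-\ell/3 .$$
Together with (\ref{diag}), this gives for all $y$ and $\epsilon>0$
$$\PP\{a_nM_n-b_n\le y-\epsilon\}-o(1)\le\PP\{a_nM_n^*-b_n\le y\}\le\PP\{a_nM_n-b_n\le y+\epsilon\}+o(1).$$
Both parts of Theorem \ref{main} therefore carry over.

For a fixed distribution, (\ref{D}) holds because $\theta<1/\lambda_1$. If $\mathrm{Var}(|X|^2)=o(\ell)\tr\Sigma^2$, then $\E W^2=o(\ell^2)$ by (\ref{sizes}), which also implies (\ref{D}). $\Box$

\medskip\noindent{\bf Proof of Corollary \ref{CW}.} Clearly (i) implies (ii). For a one-dimensional image $Y$ with variance one we have $\xi_n=YY'$, and
$$\E\xi_n^2I\{|\xi_n|>t/2\}\ge\tfrac34\E Y^2I\{|Y|>t\}.$$
Choosing for each $n$ a variable $Y$ which attains at least half of $\Omega_n(n^\epsilon)$, we see from Theorem \ref{main} that (ii) implies (iii).

Condition (iii) is inherited by linear images, so it remains to show that it implies (\ref{L}). Given either of $X,X'$, the variable $\xi_n$ is a linear functional of the other. Put $s^2=\E(\xi_n^2\mid X')$. Conditioning on $X'$ gives $\E\xi_n^2I\{|\xi_n|>t^3,\,s\le t^2\}\le\Omega_n(t)$. Since $\PP\{s>t^2\}\le t^{-4}$, conditioning on $X$ gives $\E\xi_n^2I\{s>t^2\}\le\Omega_n(t)+t^{-2}$. Now take $t=n^{\epsilon/3}$. $\Box$

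\medskip\noindent{\bf Proof of Corollary \ref{iid}.} (a) Necessity is Corollary \ref{CW} with $d_n=1$. For sufficiency, let $Y=\sum_iv_i\zeta_i$ with $\sum_iv_i^2=1$. Write $Y=Y_1+Y_2$, where $Y_1$ is formed from the centered truncations of the $\zeta_i$ at $\sqrt t$. Then $\E Y_1^4\le Ct$ for $t\ge1$, and
$$\E Y^2I\{|Y|>t\}\le2\E Y_2^2+2(\E Y_1^4)^{1/2}/t\le2\E\zeta^2I\{|\zeta|>\sqrt t\}+Ct^{-1/2}.$$
So condition (iii) of Corollary \ref{CW} holds.

(b) If $\E\zeta^4<\infty$, then $\mathrm{Var}(|X|^2)\le(1+\E\zeta^4)\tr\Sigma^2$, and we can apply (a) and Theorem \ref{norm}. Suppose that $\E\zeta^4=\infty$ and let $A_n$ be the identity in $\R^d$. By (\ref{sizes}), the interval $\{u:|a_nu-b_n|\le1\}$ has length at most $8\sqrt d$. For fixed $k$, the variable $|S_k|^2/k$ is a sum of $d$ i.i.d. terms with infinite variance. Let $Y^s$ be the symmetrization of one term. By Esseen's concentration inequality \cite{Es}, the sum falls into any given interval of length $8\sqrt d$ with probability at most $C(\E\min\{(Y^s)^2,64d\})^{-1/2}$. This tends to zero as $d\to\infty$. By a union bound over $k\le n$, we can choose $d_n$ so large that $\PP\{|a_nM_n^*-b_n|\le1\}\le1/n$. $\Box$

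\section{Some further results}
We begin with the statistic
$$C_n=\max_{1\le k<n}\frac{n}{k(n-k)}\Big|S_k-\frac knS_n\Big|^2 .$$
For normal observations with identity covariance, $C_n$ is twice the log-likelihood ratio for a change in the mean at an unknown time. The next theorem gives its null distribution without trimming and without any restriction on the dimension. The constants depend on $\Sigma$, and we do not address their estimation.

\begin{theo}
If (\ref{L}) and (\ref{D}) hold, then $a_n(C_n-\tr\Sigma)-b_n\dto\tilde Y+\log2$.
\end{theo}
\pf Assume again that $\|\Sigma\|_2=1$. Put $H_k=|S_k|^2/k-\tr\Sigma$, and define $H_k'$ in the same way from the reversed sample. Then $H_n=H_n'$ and
$$C_n-\tr\Sigma=\max_{1\le k<n}(H_k+H_{n-k}'-H_n).$$
Let $m=\lfloor n/\ell^2\rfloor$. By (\ref{HR}) and (\ref{diag}),
$$\max_{m\le k\le n}(|H_k|+|H_k'|)=O_\PP(\sqrt{\log\ell})=o_\PP(x_n).$$
So the indices $m<k<n-m$ can be ignored. For the same reason, $a_n\max_{k\le m}H_k-b_n\dto\tilde Y$ by Theorem \ref{norm}, and likewise for $H'$.

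Doob's inequality gives $\max_{k\le m}|U_{n-k}/(n-k)-U_n/n|=O_\PP(1/\ell)$. Using (\ref{diag}) and $a_n\le\sqrt\ell$, we get $a_n\max_{k\le m}|H_{n-k}-H_n|\to0$ in probability, and likewise for $H'$. The required limit is therefore that of the larger of $a_n\max_{k\le m}H_k-b_n$ and $a_n\max_{k\le m}H_k'-b_n$. These two variables are independent, and the theorem follows. $\Box$

\medskip
Formula (\ref{general}) also identifies limits when (\ref{L}) fails. In \cite{DiE} a shifted limit is produced by heavy tails. In high dimension it can occur even when $|X|$ is constant.

\begin{theo}
Let $X$ be uniformly distributed on the $2d_n$ signed coordinate vectors of $\R^{d_n}$, and suppose that $\log d_n/\log n\to2\delta$ with $0\le\delta<1$. Then $a_nM_n^*-b_n\dto\tilde Y+\log(1-\delta)$.
\end{theo}
\pf Here $M_n^*=M_n$. After scaling to $\|\Sigma\|_2=1$ we have $g(X)=1$ and $|h|\in\{0,\sqrt{d_n}\}$. If $t_j\ge\sqrt{d_n}$, then $\omega(t_j)=0$, and the $j$-th ratio in (\ref{general}) is $1+o(1)$. If $t_j<\sqrt{d_n}$, then $h_{t_j}=0$, and the ratio is $o(1)$ by (\ref{gammanu}). The second case occurs for $(\delta+o(1))J$ indices. $\Box$

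\medskip
Finally, let $X$ have a fixed distribution in $\R^d$ with identity covariance. The left side of (\ref{classic}) and $a_nM_n^*-b_n$ are both increasing functions of $\max_k|S_k|/\sqrt k$, and these functions do not depend on the distribution. For normal $X$ both converge to $\tilde Y$, by \cite{H} and Theorem \ref{norm}. Hence the threshold corresponding to $y$ in one normalization eventually lies between the thresholds corresponding to $y\pm\epsilon$ in the other. The two limit statements are therefore equivalent for every $X$. With $h=\langle X,X'\rangle$ we have $\E|X|^2I\{|X|>t\}=\E h^2I\{|X|>t\}$, and so
$$\tfrac12\E h^2I\{|h|>t^2\}\le\E|X|^2I\{|X|>t\}\le\E h^2I\{|h|>\sqrt t\}+d/t .$$
Thus (\ref{L}) reduces to (\ref{loglog}). By Theorem \ref{norm}, condition (\ref{loglog}) is necessary and sufficient for (\ref{classic}) in every dimension.

\end{document}
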